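\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[On the Confinement Threshold for Fractional Diffusions]{On the Confinement Threshold for Diffusions Driven by Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G22, 60H10, 37A25}
\keywords{fractional Brownian motion, persistence, stationary solution, synchronous coupling, weak confinement}

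\begin{abstract}
We determine how weak the drift of an equation with additive fractional noise can be if the equation is to have an equilibrium. For every Hurst parameter $H\in(0,1)$ and in every dimension, the borderline strength is $|x|^{1-1/H}$. A large multiple of this inward drift gives a unique stationary solution, which attracts all solutions in total variation. A small multiple gives none, however strong the drift is on bounded sets. This proves the threshold found numerically by Guggenberger, Chechkin and Metzler, and shows that on the threshold the answer depends on the constant. Above the threshold we also identify the tail exponent of the stationary law.
\end{abstract}

\maketitle

\section{Introduction}

The first question about the long-time behavior of a randomly forced system is whether its drift is strong enough to hold it. For Brownian noise this is decided by classical integral tests. This article answers the question for
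\begin{equation}\label{sde}
\D X_t=b(X_t)\,\D t+\sigma\,\D B_t\,,\qquad X_t\in\R^d\,,
\end{equation}
where $B$ is a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(0,1)$. Throughout, we assume that
\begin{description}
\item[(C1)] $b:\R^d\to\R^d$ is globally Lipschitz continuous;
\item[(C2)] $\sigma$ is an invertible $d\times d$ matrix.
\end{description}

\subsection{Structural properties of the model}
Let $W$ be a two-sided Brownian motion in $\R^d$ and $\{\F_t\}_{t\in\R}$ a filtration such that, for $s\le t$, the increment $W_t-W_s$ is $\F_t$-measurable and independent of $\F_s$. We use the Mandelbrot--Van Ness representation
\[
B_s=\int_\R K(s,u)\,\D W_u\,,\qquad K(s,u):=\alpha_H\big((s-u)_+^{H-1/2}-(-u)_+^{H-1/2}\big)\,,
\]
normalized so that each coordinate of $B_1$ has variance one. Note that
\begin{equation}\label{sign}
K(s,u)K(s',u)\ge0\,,\qquad s,s'>0\,,\ u\in\R\,.
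\end{equation}
By \textbf{(C1)}, equation \eqref{sde} is solved path by path, and the solution depends continuously on the starting point and on the noise. A \emph{solution} started at time $t$ always has an $\F_t$-measurable starting point, which may depend on the past of the noise. A solution $\{X_s\}_{s\ge0}$ is \emph{stationary} if the law of $X_{t+\cdot}$ does not depend on $t\ge0$. The probability space may vary, and uniqueness means uniqueness in law. This is the framework of \cite{Hai}.

\subsection{Notation and preliminaries}
Constants $c,C>0$ may change from line to line. We write $\beta$ for the first coordinate of $B$, $[B]_t$ for the $H/2$-H\"older seminorm of $B$ on $[t,t+1]$, and
\[
\omega(I):=\sup_{s,u\in I}|\sigma(B_s-B_u)|\,.
\]
The law of $|I|^{-H}\omega(I)$ does not depend on the interval $I$ and has Gaussian tails.

For compactly supported $g\in L^2(\R;\R^d)$ put $\|g\|_*^2:=c_H\int|\xi|^{2H-1}|\hat g(\xi)|^2\,\D\xi$. With the right constant $c_H$, if $\|g\|_*<\infty$, then there is $\varphi_g\in L^2$ such that
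\begin{equation}\label{cm}
\|\varphi_g\|_{L^2}=\|g\|_*\qquad\text{and}\qquad\int_\R K(s,u)\varphi_g(u)\,\D u=\int_0^sg(u)\,\D u\,,\quad s\in\R\,.
\end{equation}
The function $\varphi_g$ is a multiple of the left-sided fractional derivative of $g$ of order $H-1/2$ (a fractional integral if $H<1/2$); see \cite{SKM,Hai}. In particular, $\varphi_g$ on $(-\infty,t]$ is determined by $g$ on $(-\infty,t]$. We use four properties of this norm.
\begin{description}
\item[(N1)] The map $g\mapsto\rho^{H-1}g(\cdot/\rho)$ preserves $\|g\|_*$ for every $\rho>0$.
\item[(N2)] If $g$ vanishes outside a unit interval $I$, then $\|g\|_*+\|g\|_{L^1}\le C\|g\|_{C^{H/2}(I)}$.
\item[(N3)] If the supports of $g$ and $h$ are at distance $D>0$, then $|\langle g,h\rangle_*|\le CD^{-2H}\|g\|_{L^1}\|h\|_{L^1}$.
\item[(N4)] Fix a smooth $\chi\ge0$ supported in $[1/2,4]$ and equal to $1$ on $[1,2]$. For a finite sum $f(s)=\sum_jm_j2^{jH}\chi(2^{-j}s)$ we have $\|f'\|_*^2\le C(H)\sum_jm_j^2$.
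\end{description}
Property \textbf{(N2)} holds because $-1/2<H-1/2<\min\{H/2,1/2\}$. Property \textbf{(N3)} holds because, away from the origin, the Fourier transform of $|\xi|^{2H-1}$ is a multiple of $|s|^{-2H}$. For \textbf{(N4)}, let $w(\xi):=|\xi|^H|\widehat{\chi'}(\xi)|$. Then
\[
\|f'\|_*^2\le c_H\int\Big(\sum_j|m_j|\,w(2^j\xi)\Big)^2\frac{\D\xi}{|\xi|}\,,
\]
and the Cauchy--Schwarz inequality applies, since $\sup_\xi\sum_jw(2^j\xi)$ and $\int w(\xi)|\xi|^{-1}\D\xi$ are finite.

Besides the inequalities of Dudley and Borell \cite{AT}, we need three known facts.
\begin{description}
\item[(G1)] (Slepian, see \cite{AT}) If $Z$ is a continuous centered Gaussian process with non-negative covariance function, then two events of the form $\{Z_s\ge f_i(s)\text{ for all }s\in S_i\}$, $i=1,2$, are non-negatively correlated.
\item[(G2)] (\cite[Theorem 1]{CDP}) Let $Z_1,\dots,Z_m$ be jointly Gaussian centered vectors, and suppose that $\operatorname{Var}\sum_i\ell_i(Z_i)\le p\sum_i\operatorname{Var}\ell_i(Z_i)$ for all linear functionals $\ell_i$. Then $\E\prod_iF_i(Z_i)\le\prod_i(\E F_i(Z_i)^p)^{1/p}$ for all measurable $F_i\ge0$.
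\item[(G3)] (Molchan \cite{Mol}) $\PP(\beta_s\ge-1\text{ for all }s\in[0,L])=L^{-(1-H)+o(1)}$ as $L\to\infty$.
\end{description}

\subsection{Main results}
We say that the drift is \emph{inward with parameters} $\eta\in(0,1]$, $\kappa>0$ and $a<1$ if, for some $r_0>0$,
\begin{equation}\label{inward}
\langle x,b(x)\rangle\le-\eta|x|\,|b(x)|\qquad\text{and}\qquad|b(x)|\ge\kappa|x|^a\,,\qquad|x|\ge r_0\,.
\end{equation}
If $d=1$, or if $b$ is radial, the first inequality only says that $b$ points towards the origin.

\begin{theorem}\label{T1}
There is $\kappa_1=\kappa_1(H,d,\sigma,\eta)$ with the following property. If \eqref{inward} holds with $a=1-1/H$ and $\kappa=\kappa_1$, then \eqref{sde} has a unique stationary solution $X^*$, and every solution $X$ satisfies
\begin{equation}\label{tv}
\lim_{t\to\infty}\|\operatorname{Law}(X_{t+\cdot})-\operatorname{Law}(X^*)\|_{\rm TV}=0\,.
\end{equation}
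\end{theorem}

The converse needs weakness of the drift in one direction only.

\begin{theorem}\label{T2}
There is $\kappa_0=\kappa_0(H)>0$ with the following property. Assume that $b$ is bounded and that, for some unit vector $e$ and some $r_0>0$,
\begin{equation}\label{weak}
\langle b(x),e\rangle\ge-\kappa_0|\sigma^Te|^{1/H}\langle x,e\rangle^{1-1/H}\qquad\text{whenever }\langle x,e\rangle\ge r_0\,.
\end{equation}
Then \eqref{sde} has no stationary solution. Moreover, there is no solution for which the family $\{X_t\}_{t\ge0}$ is tight.
\end{theorem}

For power laws the two theorems immediately give the following.

\begin{corollary}\label{cor}
Let $b(x)=-\kappa x|x|^{a-1}$ for all large $|x|$, where $\kappa>0$ and $a\le1$.
\begin{itemize}
\item[(i)] If $a>1-1/H$, there is a unique stationary solution and \eqref{tv} holds.
\item[(ii)] If $a<1-1/H$, there is no stationary solution.
\item[(iii)] If $a=1-1/H$, the conclusion of (i) holds for large $\kappa$, and that of (ii) holds for small $\kappa$.
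\end{itemize}
\end{corollary}

Above the threshold the stationary law has stretched exponential tails.

\begin{theorem}\label{T3}
Assume \eqref{inward} with $1-1/H<a<1$, and assume $|b(x)|\le\Gamma|x|^a$ for $|x|\ge r_0$. Put $\vartheta:=2-2H(1-a)$. Then, for all large $R$,
\[
\e^{-CR^\vartheta}\le\PP(|X_0^*|>R)\le\e^{-cR^\vartheta}\,.
\]
\end{theorem}

The starting point of the proofs is the method of Lazi\'c and Sandri\'c \cite{LS} for Brownian equations. They cancel an additive noise by synchronous coupling, and bound the remaining distance by a scalar differential inequality and a non-linear Gronwall lemma. This argument needs neither a generator nor the Markov property. We apply it to the solution minus the noise (Lemma \ref{path}). We also use synchronous coupling to pass from one solution to another at finite cost (Lemma \ref{merge}).

At the critical exponent the problem is scale invariant, so the Gronwall estimate fails with the same probability on every scale. Theorem \ref{T1} is obtained by a renormalization which shows that these failures do not accumulate.

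The difficulty in Theorem \ref{T2} is the memory of the noise. By \textbf{(G3)}, the noise stays on one side for a time $t$ with probability $t^{-(1-H)+o(1)}$, which is not summable. This suggests that excursions from a ball have infinite mean length. However, conditioning the future in this way biases the past on all scales, and it is then unclear whether the solution is in the ball at all when the excursion should begin. We show that, if a stationary solution existed, the solution could be led through the biased past, one scale after another, at negligible cost.

\subsection{Literature review}
For $H=1/2$ and $\sigma=I$, the drift $-\kappa x/|x|^2$ gives positive recurrence exactly when $\kappa>d/2$. This follows from the tests of Khasminskii and Bhattacharya \cite{Bha}. Sub-geometric rates for weak drifts are obtained in \cite{Ver,DFG,LS}. These proofs use the generator.

For $H\ne1/2$, the ergodic theory of \eqref{sde} begins with Hairer \cite{Hai}. Multiplicative noise is treated in \cite{HO,HP,FP,DPT}, and faster rates under contractivity assumptions in \cite{PR,LiS}. These works obtain a stationary solution from a dissipativity condition such as $\langle x,b(x)\rangle\le C-c|x|^2$, that is, $a\ge1$. Reflected fractional Brownian motion with constant drift corresponds to $a=0$, and its tail exponent $2-2H$ goes back to Norros \cite{Nor}. We know of no earlier rigorous criterion, in either direction, for drifts that vanish at infinity when $H\ne1/2$.

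The threshold was proposed by Guggenberger, Chechkin and Metzler \cite{GCM}. On the basis of simulations in the potential $|x|^c$ with $d=1$ and $0<c<2$, they concluded that a stationary state exists only for $c>2-1/H$. Corollary \ref{cor} with $a=c-1$ proves this for every modification of the potential near the origin that has a Lipschitz force. It also shows that the boundary case $c=2-1/H$ depends on the prefactor. Non-Boltzmann tails in power-law potentials were derived non-rigorously in \cite{MS}.

Several of our tools have precedents. Joining two solutions by a shift of $W$ is due, in this setting, to Hairer \cite{Hai}, and uniqueness by absolute continuity is in the spirit of \cite{HO}. Correlation bounds like the one in Lemma \ref{dec} appear in \cite{NS}. Cameron--Martin shifts were applied to persistence problems in \cite{AD}. The induction in Section \ref{S3} is that of the Lov\'asz local lemma \cite{EL}.

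\subsection{Organization of the article}
Section \ref{S2} contains the proofs of Theorems \ref{T1} and \ref{T3}. Section \ref{S3} contains the proof of Theorem \ref{T2}, followed by an example and the questions left open.

\section{Existence of the stationary solution}\label{S2}

We first reduce Theorem \ref{T1} to tightness. We then prove tightness, and finally estimate the tails.

\subsection{Synchronous coupling and uniqueness}

\begin{lemma}\label{gir}
Let $g$ be a progressively measurable process that vanishes outside a bounded subinterval of $[t,\infty)$, with $\|g\|_*<\infty$ a.s. Let $X$ be a solution started at time $t$, and let
\begin{equation}\label{ctrl}
\D\tilde X_s=b(\tilde X_s)\,\D s+\sigma(\D B_s+g_s\,\D s)\,,\qquad\tilde X_t=X_t\,.
\end{equation}
Then, for every Borel set $A$ of paths, $p>1$ and $\Lambda>0$,
\[
\PP(\tilde X\in A,\ \|g\|_*^2\le\Lambda\mid\F_t)\le\e^{\Lambda/(2(p-1))}\,\PP(X\in A\mid\F_t)^{1/p}\,.
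\]
\end{lemma}

\begin{proof}
The process $\varphi_g$ is adapted and vanishes before time $t$. Let $\varphi$ be $\varphi_g$, set to zero once $\int|\varphi_g|^2$ reaches $\Lambda$, and put $Z:=\exp(-\int\varphi\,\D W-\frac12\int|\varphi|^2)$. Let $\hat X$ be the solution from $X_t$ with $W$ replaced by $W+\int\varphi$. By \eqref{cm}, $\hat X=\tilde X$ on $\{\|g\|_*^2\le\Lambda\}$. By Girsanov's theorem, $\E[Z\one_{\{\hat X\in A\}}\mid\F_t]=\PP(X\in A\mid\F_t)$. Now apply H\"older's inequality and the bound $\E[Z^{-q}\mid\F_t]\le\e^{q(q+1)\Lambda/2}$ with $q=1/(p-1)$.
\end{proof}

\begin{lemma}\label{merge}
Let $X$ and $X'$ be solutions on $[t,t+1]$ driven by the same noise. Then $\tilde X_s:=X'_s+(s-t)(X_s-X'_s)$, which joins $X'_t$ to $X_{t+1}$, satisfies the equation in \eqref{ctrl} with an adapted $g$ supported in $[t,t+1]$, and
\[
\|g\|_*^2+\|g\|_{L^1}^2\le N:=C\big(1+|X_t|+|X'_t|+[B]_t\big)^2\,.
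\]
Consequently, if both solutions are defined on $[t,\infty)$ and $A$ depends only on the path after time $t+1$, then
\begin{equation}\label{harn}
\PP(X\in A\mid\F_t)\le\e^{\Lambda/2}\,\PP(X'\in A\mid\F_t)^{1/2}+\PP(N>\Lambda\mid\F_t)\,.
\end{equation}
\end{lemma}

\begin{proof}
The noise cancels in $X-X'$. With $\theta=s-t$ we therefore get
\[
\sigma g_s=(1-\theta)b(X'_s)+\theta b(X_s)-b(\tilde X_s)+X_s-X'_s\,.
\]
By Gronwall's lemma, the $C^{H/2}$-norms of $X$ and $X'$ on $[t,t+1]$ are at most $C(1+|X_t|+|X_t'|+[B]_t)$. The first claim follows from \textbf{(C1)}, \textbf{(C2)} and \textbf{(N2)}. For the second, let $\tilde X=X$ after time $t+1$ and use Lemma \ref{gir} with $p=2$.
\end{proof}

\begin{proposition}\label{dich}
If $\{X_t\}_{t\ge0}$ is tight for some solution, then a stationary solution exists. If a stationary solution $X^*$ exists, then it has a trivial tail $\sigma$-algebra, it is unique, and \eqref{tv} holds for every solution.
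\end{proposition}

\begin{proof}
Let $X$ be tight, and let $U$ be independent and uniform on $[0,T]$. The laws of $(X_{U+\cdot},\,W_{U+\cdot}-W_U,\,B_{U+\cdot}-B_U)$, $T\ge1$, are tight for locally uniform convergence. In any limit as $T\to\infty$, the last two components have the law of $(W,B)$, and the first is a stationary process solving \eqref{sde}. The pair formed by the starting point and the past of $W$ is independent of the future of $W$, since independence survives weak limits. So the limit is a stationary solution.

Now let $X^*$ be stationary, let $A$ be a tail set of paths, and put $E:=\{X^*\in A\}$ and $M_t:=\PP(E\mid\F_t)$. Then $M_t\to\one_E$ in $L^1$. Let $Y^t$ be the solution started from $0$ at time $t$. Applying \eqref{harn} to $Y^t$, $X^*$ and $A^c$ gives
\[
\PP(E\cap\{Y^t\notin A\})\le\e^{\Lambda/2}\,\E\big[M_t(1-M_t)^{1/2}\big]+\PP(N>\Lambda)+\E|M_t-\one_E|\,.
\]
Here $\PP(N>\Lambda)\to0$ as $\Lambda\to\infty$, uniformly in $t$. So the left side tends to $0$ as $t\to\infty$. The same holds with $A$ and $A^c$ exchanged. Hence $E=\limsup_n\{Y^{t_n}\in A\}$ a.s.\ for some $t_n\to\infty$, and $E$ belongs to the remote future of the increments of $B$. This $\sigma$-algebra is trivial. Indeed, $B_{-\cdot}$ has the law of $B$, and the remote past of the increments of $B$ is contained in that of $W$. Thus $\PP(E)\in\{0,1\}$.

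Finally, let $X$ be any solution started at time $0$. Letting $\Lambda\to\infty$ in \eqref{harn} shows that
\[
\operatorname{Law}(X_{1+\cdot})\ll\operatorname{Law}(Y^0_{1+\cdot})\ll\operatorname{Law}(X^*_{1+\cdot})\,,
\]
where the middle law does not depend on the probability space. The densities of $\operatorname{Law}(X)$ with respect to $\operatorname{Law}(X^*)$, restricted to the path after time $t\ge1$, form a reverse martingale. By tail triviality it converges to $1$ in $L^1$. This is \eqref{tv}, and uniqueness follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The next lemma adapts the Gronwall argument of \cite[Lemma 3.1]{LS}.

\begin{lemma}\label{path}
Assume \eqref{inward}. There is $\kappa'=c(a,\eta)\kappa>0$ such that every path solving \eqref{sde} on an interval $I=[s,s']$ satisfies
\[
|X_u|\le2r_0+\frac5\eta\,\omega(I)+\big(|X_s|^{1-a}-\kappa'(u-s)\big)_+^{1/(1-a)}\,,\qquad u\in I\,.
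\]
\end{lemma}

\begin{proof}
Put $y_u:=X_u-\sigma(B_u-B_s)$, so that $\dot y=b(X)$, and put $r_1:=\max\{2r_0,4\omega(I)/\eta\}$. If $|y|\ge r_1$, then $\frac34|y|\le|X|\le\frac54|y|$ and
\[
\langle y,b(X)\rangle\le-|b(X)|\big(\eta|X|-\omega(I)\big)\le-\frac\eta2|y|\,|b(X)|\,.
\]
Hence $\frac{\D}{\D u}|y|^{1-a}\le-\kappa'$ whenever $|y|\ge r_1$. It follows that
\[
|y_u|^{1-a}\le\max\{r_1^{1-a},\,|X_s|^{1-a}-\kappa'(u-s)\}\,,
\]
and $|X_u|\le|y_u|+\omega(I)$.
\end{proof}

\begin{lemma}\label{dec}
Let $I_1,\dots,I_m$ be compact intervals. Put
\[
\rho_{ij}:=\min\Big\{1,\ C_H\Big(\frac{|I_i|\,|I_j|}{\operatorname{dist}(I_i,I_j)^2}\Big)^{1-H}\Big\}\,,
\]
with a suitable constant $C_H$ and with $\rho_{ij}=1$ if the intervals meet. Let $p\ge\max_i\sum_j\rho_{ij}$. If $F_i\ge0$ is a function of the increments of $B$ on $I_i$, then $\E\prod_iF_i\le\prod_i(\E F_i^p)^{1/p}$.
\end{lemma}

\begin{proof}
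Let $I$ lie to the left of $I'$, at distance $D>0$. Let $\ell=\int f\,\D\beta$ and $\ell'=\int h\,\D\beta$, where $f$ and $h$ are step functions supported in $I$ and $I'$. We have $\operatorname{Var}\ell=c\int|\xi|^{1-2H}|\hat f|^2\D\xi$. So Plancherel's theorem gives, for every interval $J\subseteq I$,
\[
\Big|\int_Jf\Big|\le C\|\ell\|_2\|\one_J\|_*\le C\|\ell\|_2|I|^{1-H}\,,
\]
and similarly for $h$. Furthermore,
\[
\operatorname{Cov}(\ell,\ell')=H(2H-1)\iint f(s)h(u)(u-s)^{2H-2}\,\D s\,\D u\,,
\]
and $(u-s)^{2H-2}=C\int_{-\infty}^s\int_u^\infty(u'-s')^{2H-4}\D u'\D s'$. By Fubini's theorem,
\[
|\operatorname{Cov}(\ell,\ell')|\le C(|I||I'|)^{1-H}D^{2H-2}\|\ell\|_2\|\ell'\|_2\,.
\]
Summing over the independent coordinates, we see that linear functionals of the increments on $I_i$ and on $I_j$ have correlation at most $\rho_{ij}$ in absolute value. So \textbf{(G2)} applies when each $F_i$ depends on finitely many increments. The general case follows by martingale convergence and Fatou's lemma.
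\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $a=1-1/H$. Fix $N=N(H)\ge8$ with $N^H\ge4$ and $C_H(16/N^2)^{1-H}\le1/3$. Put $R_0:=4r_0$ and define $T_0$ by $(\kappa'T_0/2)^H=R_0$. Let
\[
T_j:=N^jT_0\,,\qquad R_j:=(\kappa'T_j/2)^H=N^{jH}R_0\,,\qquad\mathcal C:=\{|x|\le R_0\}\,.
\]

\emph{Step 1: returning to $\mathcal C$.} Call an interval $I=[s,s+T_j]$ \emph{bad} if some path solving \eqref{sde} with $|X_s|\le R_j$ avoids $\mathcal C$ throughout $I$. This event depends only on the increments of $B$ on $I$. Let $p_j$ be its probability. Clearly $p_0=0$.

Let $j\ge1$ and suppose that $\omega(I)\le\eta R_{j-1}/10$. This fails with probability
\[
\varepsilon:=\PP\Big(\omega([0,1])>\frac{\eta}{10}\Big(\frac{\kappa'}{2N}\Big)^H\Big)\,,
\]
which does not depend on $j$ or $r_0$ and tends to $0$ as $\kappa\to\infty$. By Lemma \ref{path}, a path with $|X_s|\le R_j$ satisfies $|X_u|\le R_{j-1}$ on the whole second half of $I$. If $I$ is bad, then the first and the last subinterval of length $T_{j-1}$ in that half are therefore both bad. Their distance is at least $T_j/4$, so Lemma \ref{dec} applies with $p=4/3$. We obtain $p_j\le\varepsilon+p_{j-1}^{3/2}$. If $\varepsilon\le1/8$, induction gives $p_j\le2\varepsilon$ for all $j$.

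\emph{Step 2: the length of an excursion.} Suppose that a path visits $\mathcal C$ during $[0,T_0]$ and avoids it during $[T_1,T_n]$. Let $1\le j\le n-1$. If $\omega([0,T_j])\le\eta R_j/10$, then $|X_{T_j}|\le2r_0+R_j/2+R_0\le R_j$ by Lemma \ref{path}, so $[T_j,2T_j]$ is bad. Hence
\[
1\le\frac{10\,\omega([0,T_j])}{\eta R_j}+\one_{\{[T_j,2T_j]\text{ is bad}\}}\,.
\]
Let $J_0:=[0,T_0]$ and $J_i:=[T_{i-1},T_i]$. Summing over $j$, and using $\omega([0,T_j])\le\sum_{i\le j}\omega(J_i)$ and $\sum_{j\ge i}(T_i/T_j)^H\le2$, we get
\[
n-1\le\sum_{i=0}^n\xi_i\,,\qquad\xi_i:=\frac{20}{\eta}\Big(\frac2{\kappa'}\Big)^H\frac{\omega(J_i)}{T_i^H}+\one_{\{i\ge2,\ [T_{i-1},2T_{i-1}]\text{ is bad}\}}\,.
\]
The variable $\xi_i$ depends only on the increments on $J_i$. For $j\ge i+2$ we have $|J_i||J_j|/\operatorname{dist}(J_i,J_j)^2\le4N^{2+i-j}$. So Lemma \ref{dec} applies to $J_0,\dots,J_n$ with some $p=p(H)\ge1$.

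Put $\theta:=\log(2N^2)$. By Step 1, we can choose $\kappa=\kappa_1$ so large that $\varepsilon\le1/8$ and $\E\,\e^{p\theta\xi_i}\le2$ for all $i$. Then
\[
\PP\Big(\sum_{i=0}^n\xi_i\ge n-1\Big)\le\e^{-\theta(n-1)}2^{n+1}=4N^{-2(n-1)}\,.
\]
Thus, for $D\ge T_1$, outside an event of probability at most $C(T_0/D)^2$ no path visits $\mathcal C$ during $[0,T_0]$ and avoids it during $(T_0,D]$.

\emph{Step 3: tightness.} Let $Y$ start from $0$ at time $0$, and let $\gamma_t$ be its last visit to $\mathcal C$ in $[0,t]$. Split according to the interval $[mT_0,(m+1)T_0)$ that contains $\gamma_t$. By Step 2 and the stationarity of the increments, for $D\ge T_1$,
\[
\PP(t-\gamma_t>D)\le\sum_{m:\ t-mT_0>D}\frac{CT_0^2}{(t-mT_0)^2}\le\frac{CT_0}{D}\,.
\]
If $t-\gamma_t\le D$, then $|Y_t|\le2r_0+R_0+5\omega([t-D,t])/\eta$ by Lemma \ref{path}. Hence $\{Y_t\}_{t\ge0}$ is tight, and Proposition \ref{dich} completes the proof.
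\end{proof}

\subsection{Tails of the stationary law}

\begin{proof}[Proof of Theorem \ref{T3}]
Theorem \ref{T1} applies, and $0<\vartheta<2$. Write $X=X^*$ and $\pi(R):=\PP(|X_0|>R)$.

Let $R\ge8r_0$ and $D=R^{1-a}/\kappa'$. If $|X_0|\le R$ and $\omega([0,D])\le\eta R/20$, then $|X_D|\le R/2$ by Lemma \ref{path}. By stationarity, $\pi(R/2)\le\pi(R)+C\e^{-cR^\vartheta}$. Summing over $R,2R,4R,\dots$ gives the upper bound.

For the lower bound let $D=R^{1-a}$, and assume first that $a\ge0$. If $|X|\le R$ on $[0,D]$, then \eqref{sde} gives $|\sigma B_D|\le CR$. Hence $\PP(\sup_{[0,D]}|X|>R)\ge\e^{-CR^\vartheta}$. By Lemma \ref{path} on unit intervals, this probability is at most $(D+1)(\pi(R/2)+C\e^{-cR^2})$, and the claim follows.

Now let $a<0$ and $\mu:=1/(1-a)\in(H,1)$. We only use $|b(x)|\le C(1+|x|)^a$, so a linear change of variables lets us take $\sigma=I$. Choose $C_0$ such that, with probability at least $1/2$, both $|X_0|\le C_0$ and $|\beta_s|\le C_0s^\mu$ for all $s\ge1$. Let
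\[
f(s):=2A\sum_{0\le j\le\log_2D}2^{j\mu}\chi(2^{-j}s)\,.
\]
Then $f(s)\ge As^\mu$ on $[1,D]$, and $\|f'\|_*^2\le CA^2R^\vartheta$ by \textbf{(N4)}. Let $\tilde X$ solve \eqref{ctrl} with $g=f'e_1$ and $\tilde X_0=X_0$. As long as the first coordinate satisfies $\tilde X^1_u\ge u^\mu$, we have $b^1(\tilde X_u)\ge-Cu^{\mu-1}$. On the above event, therefore,
\[
\tilde X^1_s\ge\big(A-2C_0-\|b\|_\infty-C/\mu\big)s^\mu
\]
up to the first time $s\in[1,D]$ at which $\tilde X_s^1\le s^\mu$. For a large constant $A$ there is no such time, so $\tilde X^1_D>R$. Lemma \ref{gir} with $p=2$ gives $\pi(R)\ge\frac14\e^{-CR^\vartheta}$.
\end{proof}

\section{Absence of stationary solutions}\label{S3}

In this section we first realize the persistence of the noise, up to a small error, as an intersection of independent events, one for each range of scales. We then prove Theorem \ref{T2}.

\subsection{Splitting the noise into scales}
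For a Borel set $U\subseteq\R$ put $B^U_s:=\int_UK(s,u)\,\D W_u$, and let $\beta^U$ be its first coordinate. If $U\subseteq\{|u|>\rho\}$, then $B^U$ is smooth on $(-\rho,\rho)$, and we put
\[
S(U,\rho):=\sup_{|s|\le\rho/2}\big(\rho^{1-H}|\dot B^U_s|+\rho^{2-H}|\ddot B^U_s|\big)\,.
\]

\begin{lemma}\label{env}
There are $\nu=\nu(H)>0$ and $C$ such that, for all $\rho>0$, each of the following variables exceeds $y$ with probability at most $C\e^{-y^2/C}$:
\begin{itemize}
\item[(i)] $\sup_{\rho\le s\le2\rho}s^{-H}|\beta^U_s|$, for any $U$;
\item[(ii)] $\sup_{s\ge\rho}(s/\rho)^\nu s^{-H}|\beta_s^U|$, for $U\subseteq\{|u|\le\rho\}$;
\item[(iii)] $\sup_{0<s\le\rho}(\rho/s)^\nu s^{-H}|\beta^U_s|$ and $S(U,\rho)$, for $U\subseteq\{|u|>\rho\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, take $\rho=1$. We always have $\E|\beta^U_s-\beta^U_{s'}|^2\le|s-s'|^{2H}$. Suppose that $2^{-jH}\beta^U_s$ has standard deviation at most $Cv$ on $[2^j,2^{j+1}]$, where $v\le1$. By the inequalities of Dudley and Borell, the supremum of its absolute value there has sub-Gaussian norm at most $C\sqrt v$. With $v=1$ this proves (i).

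Let $\gamma:=\min\{H,1-H\}$. We have
\[
\int_{|u|\le1}K(s,u)^2\D u\le C(s^{2H-1}+1)\ \ (s\ge1)\,,\qquad\int_{|u|>1}K(s,u)^2\D u\le Cs^2\ \ (0<s\le1)\,.
\]
So in (ii) and (iii) we may take $v=2^{-\gamma|j|}$. Summing over $j$ gives the bounds with $\nu=\gamma/4$. Finally, the first three derivatives of $B^U$ have bounded variances on $[-1/2,1/2]$. The bound on $S(U,1)$ follows from the Sobolev embedding and Borell's inequality.
\end{proof}

Fix $\delta\in(0,1)$. For a large integer $L$ put
\[
\lambda:=\log L\,,\qquad\ell:=\lambda^{1/\nu}\,,\qquad M:=\lambda^{1/4}\,.
\]
For integers $T,n\ge1$ let $t_k:=TL^k$. Split $\R$ into the blocks
\[
U_{-1}:=\{|u|\le t_0\}\,,\qquad U_k:=\{t_k<|u|\le t_{k+1}\}\quad(0\le k<n)\,,\qquad U_n:=\{|u|>t_n\}\,.
\]
For $0\le k<n$, call $[t_k\ell,t_{k+1}/\ell]$ the $k$-th \emph{core}. Let $E_k$ be the event that $S(U_k,t_k)\le\lambda$ and
\[
s^{-H}\beta^{U_k}_s\ge\begin{cases}-2\delta\,,&s\text{ in the $k$-th core}\,,\\-M\min\{1,(s/t_k)^\nu,(t_{k+1}/s)^\nu\}\,,&\text{all other }s>0\,.\end{cases}
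\]
For the two extreme blocks put
\begin{align*}
E_{-1}&:=\{s^{-H}\beta_s^{U_{-1}}\ge-M(t_0/s)^\nu\text{ for }s\ge t_0\}\,,\\
E_n&:=\{s^{-H}\beta_s^{U_n}\ge-M(s/t_n)^\nu\text{ for }0<s\le t_n\}\cap\{S(U_n,t_n)\le\lambda\}\,.
\end{align*}
The event $E_k$ depends only on the increments of $W$ on $U_k$. So these events are independent.

\begin{lemma}\label{pers}
For all large $L$, and all $T$ and $n$, the following hold.
\begin{itemize}
\item[(a)] $\PP(E_k)\ge L^{-1+3H/4}$ for $0\le k<n$, and $\PP(E_{-1}),\PP(E_n)\ge1/2$.
\item[(b)] There is a deterministic $f\in C_c^\infty((0,\infty))$ with $\|f'\|_*^2\le C(H)\,\delta^2\lambda n$ such that, on $\bigcap_kE_k$,
\[
\beta_s+f(s)\ge\delta s^H\,,\qquad t_0\le s\le t_n\,.
\]
\item[(c)] For $0\le k\le n$ we have $S(\{|u|>t_k\},t_k)\le2\lambda$ on $\bigcap_{j\ge k}E_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The bounds for $E_{-1}$ and $E_n$ follow from Lemma \ref{env}. For the others, scale so that $U_k=U:=\{1<|u|\le L\}$. Recall that $\ell^\nu=\lambda$. By Lemma \ref{env} (ii) and (iii), we have $|\beta_s-\beta_s^U|\le\delta s^H$ on the core, outside an event of probability $C\e^{-c\delta^2\lambda^2}=o(1/L)$. Also, $\delta s^H\ge1$ on the core for large $L$. By \textbf{(G3)}, the condition on the core has probability at least $L^{-(1-H)+o(1)}$.

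The part of $[1,L]$ outside the core is covered by $O(\log\ell)$ dyadic intervals. By Lemma \ref{env}, the condition outside the core thus fails with probability at most $C\e^{-M^2/C}\log\ell=o(1)$. By \eqref{sign} and \textbf{(G1)}, the two conditions are non-negatively correlated. Since $\PP(S(U,1)>\lambda)=o(1/L)$, the claim follows.

(b) Let $s\in[t_k,t_{k+1}]$ and assume $L^\nu\ge2$. On $\bigcap_jE_j$, the blocks other than $U_k$ contribute to $s^{-H}\beta_s$ at least
\[
-2M\big((t_k/s)^\nu+(s/t_{k+1})^\nu\big)\,.
\]
Hence $\beta_s\ge-5Ms^H$ on $[t_0,t_n]$. On the cores, $\beta_s\ge-(2\delta+4M/\lambda)s^H\ge-3\delta s^H$.

Take $f$ as in \textbf{(N4)}, summing over those $j$ for which $[2^j,2^{j+1}]$ meets $[t_0,t_n]$. Set $m_j=8\delta$ if this interval lies in a core, and $m_j=12M$ otherwise. On $[2^j,2^{j+1}]$ we have $f(s)\ge m_js^H/2$, which gives the required inequality. Moreover,
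\[
\sum_jm_j^2\le128\,\delta^2\lambda n+CM^2n\log\ell\le200\,\delta^2\lambda n
\]
for large $L$.

(c) The quantity is at most $\sum_{j\ge k}L^{-(1-H)(j-k)}S(U_j,t_j)\le2\lambda$.
\end{proof}

The next lemma shows that the conditioning in Lemma \ref{pers} is compatible with any family of very likely events, one for each scale of the past. Let $\mathcal G_k$ be generated by the increments of $W$ on $\bigcup_{j\ge k}U_j$. It is trivial for $k>n$.

\begin{lemma}\label{lll}
For every large $L$ there is $\varepsilon_L>0$, independent of $T$ and $n$, with the following property. Let $G_k\in\mathcal G_k$, $-1\le k\le n$, be events with $\PP(G_k^c)\le\varepsilon_L$. Suppose that, for $k\le n-2$, the event $G_k$ is determined by the increments of $B$ on $[-3t_{k+1},0]$. Then
\[
\PP\Big(\bigcap_{k=-1}^n(E_k\cap G_k)\Big)\ge2^{-n-4}L^{-n(1-3H/4)}\,.
\]
\end{lemma}

\begin{proof}
Assume $L\ge12$. Let $k\le n-2$ and $\rho:=t_{k+2}$, so that $G_k$ is determined by the increments of $B$ on $[-\rho/4,0]$. Write $B=B^{\{|u|\le\rho\}}+\zeta$, where $\zeta:=B^{\{|u|>\rho\}}$. Then $\PP(G_k^c\mid\mathcal G_{k+2})=h(\zeta)$, where $h(z)$ is the probability of $G_k^c$ for the noise $B^{\{|u|\le\rho\}}+z$. Call $z$ \emph{tame} if the supremum defining $S(\cdot,\rho)$, evaluated for $z$, is at most $2\lambda$.

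Let $z$ and $z'$ be tame, and put $g:=(\dot z-\dot z')\psi(\cdot/\rho)$. Here $\psi$ is a fixed smooth function supported in $[-1/2,1/2]$ and equal to $1$ on $[-1/4,1/4]$. By \textbf{(N1)} and \textbf{(N2)}, $\|g\|_*\le C\lambda$. The function $\varphi_g$ vanishes before $-\rho/2$. By \eqref{cm}, shifting $W$ by $\int\varphi_g\one_{[-\rho/2,0]}$ adds the increments of $z-z'$ to those of $B^{\{|u|\le\rho\}}$ on $[-\rho/4,0]$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[
h(z)\le\e^{C\lambda^2}h(z')^{1/2}\,.
\]
By Lemma \ref{env}, $\zeta$ is tame with probability at least $1/2$. So some tame $z'$ has $h(z')\le2\varepsilon_L$. With Lemma \ref{pers}(c) we conclude that
\begin{equation}\label{cond}
\PP(G_k^c\mid\mathcal G_{k+2})\le\e^{C\lambda^2}(2\varepsilon_L)^{1/2}\qquad\text{on }\bigcap_{j\ge k+2}E_j\,.
\end{equation}
For $k\ge n-1$ this bound is trivially true.

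Let $\QQ:=\PP(\,\cdot\mid\bigcap_jE_j)$. The blocks remain independent under $\QQ$. We have $G_k\in\mathcal G_k$, and $\PP(E_j)\ge1/L$ for every $j$. So $\QQ(G_k^c\mid\mathcal G_{k+2})$ is at most $L^2$ times the right side of \eqref{cond}, $\QQ$-a.s. Choose $\varepsilon_L$ so that this product is at most $1/4$.

Put $q_k:=\QQ(G_k\cap\dots\cap G_n)$ and $q_{n+1}=q_{n+2}:=1$. Then
\[
q_k\ge q_{k+1}-\QQ(G_k^c\cap G_{k+2}\cap\dots\cap G_n)\ge q_{k+1}-q_{k+2}/4\,.
\]
Downward induction gives $q_k\ge q_{k+1}/2$, and so $q_{-1}\ge2^{-n-2}$. It remains to multiply by $\prod_j\PP(E_j)$ and use Lemma \ref{pers}(a).
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
Replacing $X$ by $\sigma^{-1}X$ and rotating, we may assume that $\sigma=I$ and $e=e_1$. By Proposition \ref{dich}, it suffices to rule out a stationary solution. Suppose that $X^*$ is one.

We choose the constants in the order $\delta$, $R$, $L$, $T$, $R'$, and then let $n\to\infty$. The number $\delta$ is fixed in Step 4 and depends only on $H$. We put
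\[
\kappa_0:=H(\delta/2)^{1/H}\,.
\]
Choose $R$ with $\PP(|X_0^*|>R)<1/6$ and $\PP([B]_0>R)<1/6$.

\emph{Step 1: reference solutions.} Fix an integer $v\in[3t_n,4t_n]$. For $0\le k\le n$, let $Y^k$ be the solution started from $0$ at time $-3t_k$. Let $Y^{n+1}$ be the solution started from $0$ at time $-v$. All of them are driven by $B$. Call an integer $m\in[-2t_k,-t_k)$ \emph{good} if
\[
|Y^{k+1}_m|\le R\,,\qquad|Y^k_m|\le R\,,\qquad[B]_m\le R\,.
\]
Let $G_k$ be the event that at least half of these $t_k$ integers are good.

By Proposition \ref{dich}, the sequence $\{X^*_m\}$ is ergodic and \eqref{tv} holds. The sequence $\{[B]_m\}$ is ergodic too. Both $Y^k$ and $Y^{k+1}$ have run for a time at least $T$ before $-2t_k$, and the window has length at least $T$. Hence $\PP(G_k^c)\to0$ as $T\to\infty$, uniformly in $k$, $n$ and $v$. Given $L$, fix $T$ such that $\PP(G_k^c)\le\varepsilon_L$. Then fix $R'\ge r_0$ such that $G_{-1}:=\{|Y^0_0|\le R'\}$ also satisfies $\PP(G_{-1}^c)\le\varepsilon_L$.

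These events meet the assumptions of Lemma \ref{lll}. Choose $\tau_k$ uniformly among the integers of $[-2t_k,-t_k)$, independently for $0\le k\le n$ and independently of the noise. On $\bigcap_kG_k$, all $\tau_k$ are good with conditional probability at least $2^{-n-1}$. By Fubini's theorem there are therefore deterministic $\tau_0,\dots,\tau_n$ for which the event
\[
\Omega_0:=\{\text{all }\tau_k\text{ are good}\}\cap G_{-1}\cap\bigcap_kE_k
\]
satisfies
\begin{equation}\label{om}
\PP(\Omega_0)\ge2^{-2n-5}L^{-n(1-3H/4)}\,.
\end{equation}

\emph{Step 2: the past.} Define $\tilde X$ on $[-v,0]$ as follows. It equals $Y^{n+1}$ until time $\tau_n$. For $k=n,\dots,0$, it passes from $Y^{k+1}$ to $Y^k$ during $[\tau_k,\tau_k+1]$, as in Lemma \ref{merge}. It then follows $Y^k$ until time $\tau_{k-1}$, or until time $0$ if $k=0$.

Thus $\tilde X$ solves \eqref{ctrl} with the adapted control $g^-=\sum_kg_k$, where $g_k$ is supported in $[\tau_k,\tau_k+1]$. On $\Omega_0$ we have $|\tilde X_0|\le R'$ and $\|g_k\|_*^2+\|g_k\|_{L^1}^2\le C(1+3R)^2$. For $j<k$, the supports of $g_j$ and $g_k$ are at distance at least $t_k/2$. By \textbf{(N3)},
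\[
\|g^-\|_*^2\le C_Rn\qquad\text{on }\Omega_0\,,
\]
where $C_R$ does not depend on $L$, $T$, $n$ or $v$.

\emph{Step 3: the future.} For positive times continue $\tilde X$ by \eqref{ctrl} with
\[
g^+:=(A\one_{[0,1]}+f')\,e_1\,,\qquad A:=2R'+t_0\|b\|_\infty+1\,,
\]
where $f$ is given by Lemma \ref{pers}(b). We claim that, on $\Omega_0$,
\begin{equation}\label{esc}
\tilde X^1_s>R'+\delta s^H/2\,,\qquad t_0\le s\le t_n\,.
\end{equation}
Suppose not, and let $s$ be the first time at which this fails. By \eqref{weak},
\[
\int_{t_0}^sb^1(\tilde X_u)\,\D u\ge-\kappa_0\int_0^s(\delta u^H/2)^{1-1/H}\,\D u=-\delta s^H/2\,.
\]
Therefore
\[
\tilde X^1_s\ge-R'-t_0\|b\|_\infty-\delta s^H/2+A+\beta_s+f(s)\ge R'+1+\delta s^H/2\,.
\]
This is a contradiction, which proves \eqref{esc}.

\emph{Step 4: removing the control.} On $\Omega_0$ the total control $g=g^-+g^+$ satisfies
\[
\|g\|_*^2\le\Lambda:=C_1\delta^2\lambda n+3C_Rn+C_2\,,
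\]
where $C_1=C_1(H)$, and $C_2$ does not depend on $n$ or $v$. Define $p>1$ by $p(1-3H/4)=1-H/2$. Fix $\delta$ such that
\[
\frac{p\,C_1\delta^2}{2(p-1)}\le\frac H8\,.
\]
Then fix $L$ so large that Lemmas \ref{pers} and \ref{lll} hold and
\[
2p\log2+\frac{3p\,C_R}{2(p-1)}\le\frac{H\lambda}8\,.
\]
The uncontrolled solution corresponding to $\tilde X$ is $Y^{n+1}$. By Lemma \ref{gir}, \eqref{om} and \eqref{esc},
\[
\PP\big(|Y^{n+1}_0|\le R',\ |Y^{n+1}_s|>R'\text{ for all }s\in[t_0,t_n]\big)\ge\PP(\Omega_0)^p\,\e^{-p\Lambda/(2(p-1))}\ge cL^{-n(1-H/4)}\,,
\]
with $c>0$ independent of $n$ and $v$.

\emph{Step 5: counting excursions.} Let $Y$ be the solution started from $0$ at time $0$, and put
\[
F_v:=\{|Y_v|\le R',\ |Y_s|>R'\text{ for all }s\in[v+t_0,v+t_n]\}\,.
\]
By Step 4 and the stationarity of the increments, $\PP(F_v)\ge cL^{-n(1-H/4)}$ for every integer $v\in[3t_n,4t_n]$. If two of these events $F_v$ and $F_{v'}$ both occur, then $|v-v'|<t_0$. So at most $t_0=T$ of them occur. Taking expectations,
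\[
T\ge t_n\,cL^{-n(1-H/4)}=cTL^{nH/4}\,.
\]
This is false for large $n$, and the theorem is proved.
\end{proof}

\begin{example}
Let $b=-\nabla V$ with $V(x)=-(1+|x|^2)^{-q/2}$ and $q>0$. This well has finite depth, so it never confines Brownian motion. Here $b$ is radial, and $|b(x)|\sim q|x|^{-q-1}$. By Theorems \ref{T1} and \ref{T2}, a stationary solution exists if $H<1/(q+2)$ and does not exist if $H>1/(q+2)$. In the first case, Theorem \ref{T3} gives the tail exponent $2-2H(q+2)$. On the other hand, Theorem \ref{T2} shows that a compactly supported drift never confines, however small $H$ is.
\end{example}

\begin{remark}
Three questions are not settled here. For $H\neq1/2$ we do not determine the critical constant in Corollary \ref{cor}(iii), nor do we prove that there is a single one. We give no rate in \eqref{tv}. Finally, \textbf{(C1)} excludes forces that are singular at the origin.
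\end{remark}

\end{document}
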